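# A short proof of the Klempnauer–Schröder theorem on the stable norm of the 2-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klempnauer and Schröder proved that the stable norm of a Finsler 2-torus is strongly convex at an irrational direction carrying a KAM torus, and exponentially flat along sequences at an irrational direction whose minimal geodesics are hyperbolic. We give a short proof of both statements. In the hyperbolic case we only compare one minimal geodesic with one of its translates. The proof improves the flatness exponent from $1/4$ to $1/2$, removes a uniqueness hypothesis, and needs the KAM torus to be only $C^1$.

## 1. Introduction

Let $F$ be a smooth Finsler metric on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, not necessarily reversible. Let $d$ be the induced distance on $\mathbb R^2$, $\phi^t$ the geodesic flow on the unit tangent bundle, and $\pi$ the base point projection. We write $|\cdot|$ for the Euclidean norm. The *stable norm* is the convex, positively homogeneous function $\sigma:\mathbb R^2\to\mathbb R$ with
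$$\sigma(z)=\min_{x\in\mathbb R^2} d(x,x+z)\qquad(z\in\mathbb Z^2).\tag{1}$$
Put $\beta=\frac12\sigma^2$.

Fix $\xi\in\mathbb R^2$ with irrational slope $\omega=\xi_2/\xi_1$. Let $\mathcal M=\mathcal M(\xi)\subset S\mathbb T^2$ be the set of initial vectors of minimal geodesics with direction $\xi$. These are the geodesics whose lifts $c$ satisfy $d(c(s),c(t))=t-s$ for $s\le t$, and $c(t)/|c(t)|\to\xi/|\xi|$ as $t\to+\infty$. Since $\omega$ is irrational, $\mathcal M$ contains no closed orbit.

It is classical that the extension $\sigma$ of (1) exists, that $\mathcal M\neq\emptyset$, and that $\sigma$ is differentiable at $\xi$. See [He, Ba, Ma1], and [Sc1] for non-reversible metrics. These three facts, which underlie the statement of the theorem, are all we take from Aubry–Mather theory.

The set $\mathcal M$ is a *$C^k$-KAM torus* if it is the image of a $C^k$ embedding $\Theta:\mathbb T^2\to S\mathbb T^2$ with $\phi^t\Theta(\theta)=\Theta(\theta+t\rho)$ for some $\rho\in\mathbb R^2$.

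It is *uniformly hyperbolic* if it is compact and there is an invariant splitting $T(S\mathbb T^2)|_{\mathcal M}=\mathbb RV\oplus H^s\oplus H^u$, where $V$ generates the flow, such that for some $C_0,\mu>0$
$$\|D\phi^t|_{H^s}\|\le C_0e^{-\mu t},\qquad \|D\phi^{-t}|_{H^u}\|\le C_0e^{-\mu t}\qquad(t\ge0).$$
Such a splitting is automatically continuous [KH, §§6.4, 17.4].

**Theorem.**

**(i)** *If $\mathcal M$ is a $C^1$-KAM torus, there is $C\geq1$ such that for all $v\in\mathbb R^2$*
$$C^{-1}|v|^2\le\beta(\xi+v)-\beta(\xi)-D\beta(\xi)[v]\le C|v|^2 .$$

**(ii)** *If $\mathcal M$ is uniformly hyperbolic, there are $C,\lambda>0$ such that every ray from the origin contains a sequence $v_n\to0$, $v_n\ne0$, with*
$$\sigma(\xi+v_n)-\sigma(\xi)-D\sigma(\xi)[v_n]\le C\exp\big(-\lambda|v_n|^{-1/2}\big).$$

### Previous results

The Main Theorem of Klempnauer and Schröder [KS] gives (i) for $C^3$-KAM tori. It gives (ii) with the bound $C|v_n|^{1/4}\exp(-\lambda|v_n|^{-1/4})$, under the extra hypothesis that each non-trivial free homotopy class contains only one shortest closed geodesic. The theorem above contains theirs, because
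$$e^{-\lambda r^{-1/2}}\le \tfrac2\lambda\, r^{1/4}e^{-\frac\lambda2r^{-1/4}}\qquad(0<r\le1).$$

Their proof of (ii) first establishes flatness at rational directions. For this it counts the lifts of closed minimal geodesics, joins them by chains of Morse–Hedlund heteroclinics, and compares the lengths of the chains with the one-sided derivative of $\sigma$. It then extends hyperbolicity from $\xi$ to nearby rational directions and transfers the estimate back by a delicate Diophantine computation.

Shi and Xue [SX, Theorem 3.2] recently gave a more concise proof of flatness at rational rotation numbers, in the setting of twist maps, where such estimates go back to Aubry. They use stable and unstable manifolds and, in place of uniqueness, a uniform bound on the number of minimal periodic orbits. Related flatness statements for hyperbolic punctured tori are due to McShane and Rivin [MR].

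### What is new

We prove (ii) directly at $\xi$. We use no flatness estimate at rational directions, no heteroclinics or invariant manifolds, no counting of periodic orbits, and no persistence of hyperbolicity. All of this is replaced by one observation:

> Let $z\in\mathbb Z^2$ lie at a small distance $b$ from the ray $\mathbb R_{>0}\xi$. A calibrated geodesic and its translate by $z$ bound a strip of mean width about $b$. So somewhere they stay close for a time of order $1/b$, and by hyperbolicity they come within $Ce^{-\lambda/b}$ of each other. Jumping across at that place gives an almost optimal closed curve in the class $z$.

This is made precise in Proposition 3. For Diophantine $\omega$ it also gives flatness for *all* small $v$ (Section 5).

In (i) we keep the comparison with quadratic Lagrangians used in [KS], which follows Siburg [Si]. We reach it through a single identity, (7) below. This replaces the Euler–Lagrange computation for the transformed metric, which was the reason for assuming $C^3$.

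Two of our tools are standard, and we prove them in full. Lemma 1 is a simple form of the calibration and graph properties of Mather, Mañé and Fathi (see [Ma2, Fa2, Sc2]). Lemma 2 is an expansivity inequality of the kind used in [Fa1]. Combining order with hyperbolicity goes back to work on the dimension of cantori [Mac, Fa1], and closing up a nearly periodic minimizing orbit is familiar from ergodic optimization [BQ].

## 2. Calibrated geodesics

In both parts of the theorem $\mathcal M$ is compact, and we assume this from now on. By homogeneity we may also assume $\sigma(\xi)=1$. Put
$$\ell=D\sigma(\xi),\qquad E=\sigma-\ell .$$
Then $\ell(\xi)=1$, and $E$ is convex, positively homogeneous and nonnegative, with $E(\xi)=0$. The left side of (ii) is $E(\xi+v_n)$.

Fix $K\ge1$ with $K^{-1}|w|\le F(x,w)\le K|w|$. Given $x,x'\in\mathbb R^2$, choose $z\in\mathbb Z^2$ within distance $1$ of $x'-x$, and a minimizer in (1) within distance $1$ of $x$. The triangle inequality gives
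$$d(x,x')\le\sigma(x'-x)+4K.\tag{2}$$

Define
$$u(x)=\inf_{z\in\mathbb Z^2}\big(\ell(z)+d(z,x)\big).$$
This is finite, since $d(z,x)+d(x,0)\ge\sigma(-z)\ge-\ell(z)$. From the definition,
$$u(x')-u(x)\le d(x,x'),\qquad u(x+z)=u(x)+\ell(z)\quad(z\in\mathbb Z^2).\tag{3}$$
So $u$ is $K$-Lipschitz and $u-\ell$ is periodic. Put $B=\max|u-\ell|$.

Call a unit speed geodesic $c:\mathbb R\to\mathbb R^2$ *calibrated* if $t-u(c(t))$ is constant. This property is preserved by time shifts and integer translations. Let $\mathcal A$ be the set of vectors in $\mathcal M$ whose lifted geodesics are calibrated, and let $\tilde{\mathcal A}\subset S\mathbb R^2$ be its lift.

**Lemma 1.** *The set $\mathcal A$ is nonempty, compact and invariant, and $\pi$ is injective on it. Consequently $\pi|_{\tilde{\mathcal A}}$ has a uniformly continuous inverse.*

*Proof.* Let $c$ be a lifted geodesic from $\mathcal M$. By (3), the function $f_c(t)=t-u(c(t))$ is nondecreasing. By minimality and (2),
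$$f_c(t)-f_c(0)\le E\big(c(t)-c(0)\big)+4K+2B=o(t)\qquad(t\to+\infty),$$
because $c$ has direction $\xi$ and $E(\xi)=0$.

For each $n\ge1$, the increment $f_c(n)-f_c(-n)$ defines a continuous nonnegative function on the compact invariant set $\mathcal M$. Its minimum is $0$, for otherwise $f_c$ would grow at least linearly. The zero sets of these functions are therefore nonempty, compact and nested. Their intersection is $\mathcal A$.

Suppose two calibrated geodesics satisfy $c_1(0)=c_2(0)$. The concatenation of $c_1|_{[-1,0]}$ and $c_2|_{[0,1]}$ has length $2=u(c_2(1))-u(c_1(-1))$. By (3) it is a shortest path, so it has no corner. Hence $\dot c_1(0)=\dot c_2(0)$. The last assertion follows from compactness and periodicity. ∎

## 3. The hyperbolic case

Assume that $\mathcal M$ is uniformly hyperbolic. Describing a unit vector by its base point and its angle, identify $S\mathbb R^2$ with the flat manifold $\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$. We write $|\zeta-\zeta'|$ for the distance there, and regard the difference of two nearby points as a vector in $\mathbb R^3$.

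**Lemma 2.** *There are $\tau,\delta>0$ with the following property. If $\zeta,\zeta'\in\tilde{\mathcal A}$ satisfy $u(\pi\zeta)=u(\pi\zeta')$ and $|\zeta-\zeta'|\le\delta$, then*
$$\max_\pm|\phi^{\pm\tau}\zeta-\phi^{\pm\tau}\zeta'|\ge2|\zeta-\zeta'|.$$

*Proof.* Split $w=\zeta'-\zeta$ at $\zeta$ as $w=rV+w^s+w^u$, and put $N=|w^s|+|w^u|$. By continuity of the splitting, $r=O(|w|)$. Since the orbit of $\zeta$ is calibrated,
$$|r|=|u(\pi\phi^r\zeta)-u(\pi\zeta')|\le K|\phi^r\zeta-\zeta'|\le KN+O(r^2).$$
So for small $|w|$ we have $|r|\le2KN$, and hence $|w|\le C_1N$ with a uniform constant $C_1$. Hyperbolicity now gives, for all $\tau\geq 0$,
$$|D\phi^\tau w|+|D\phi^{-\tau}w|\ge\big(C_0^{-1}e^{\mu\tau}-C_0-4K\max|V|\big)N .$$
Fix $\tau$ so that the bracket is at least $6C_1$. Then one of the two terms on the left is at least $3|w|$. Finally, take $\delta$ so small that $|\phi^{\pm\tau}\zeta'-\phi^{\pm\tau}\zeta-D\phi^{\pm\tau}w|\le|w|$ whenever $|w|\le\delta$. ∎

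Choose $\eta\in\mathbb R^2$ with $\ell(\eta)=0$ and $|\eta|=1$. We give the point $s\xi+y\eta$ the coordinates $(s,y)$, and call $y$ its height. Note that $s$ is the value of $\ell$, and that nonzero lattice vectors have nonzero height.

**Proposition 3.** *There are $C,\lambda,\kappa>0$ such that every $z=a\xi+b\eta\in\mathbb Z^2$ with $a>0$ and $|b|<\kappa$ satisfies*
$$E(z)\le Ce^{-\lambda/|b|}.$$

*Proof.* Take a geodesic $c$ from $\tilde{\mathcal A}$, parametrized so that $u(c(t))=t$, and put
$$\gamma(t)=c(t+a)-z .$$
Then $\gamma$ also comes from $\tilde{\mathcal A}$, and $u(\gamma(t))=t$ by (3). In particular, the first coordinates of $c(t)$ and $\gamma(t)$ differ from $t$ by at most $B$.

The two curves are disjoint. Indeed, they could only meet at equal times, and then Lemma 1 would give $c=\gamma$, a closed orbit in $\mathcal M$. Let $\Delta(t)$ be the distance between $\dot c(t)$ and $\dot\gamma(t)$ in $S\mathbb R^2$.

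*Step 1: closing up.* Follow $c$ from $c(t)$ to $c(t+a)=\gamma(t)+z$, and then go straight to $c(t)+z$. This shows $\sigma(z)\le a+K|c(t)-\gamma(t)|$. Since $a=\ell(z)$,
$$E(z)\le K\Delta(t)\qquad\text{for all }t.\tag{4}$$

*Step 2: the strip has mean width $|b|$.* Let $Y(s)$ be the height of the top point of $c(\mathbb R)$ on the vertical line over $s$. The function $Y$ is locally bounded and upper semicontinuous. Since $c$ has direction $\xi$, we have $Y(s)=o(s)$ as $s\to+\infty$. The top point of $\gamma(\mathbb R)$ over $s$ has height $Y(s+a)-b$, so the two heights differ by
$$W(s)=Y(s+a)-Y(s)-b .$$

Because the curves are disjoint, $W$ does not change sign. To check this, suppose that $\gamma$ has the higher top point over $s_1$ and $c$ has the higher one over $s_2>s_1$; the other case is symmetric. Form two paths:

- follow $c$ from $t=-\infty$ to its top point over $s_2$, then go vertically up;
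- come vertically down to the top point of $\gamma$ over $s_1$, then follow $\gamma$ to $t=+\infty$.

These paths are disjoint. But in a sufficiently wide and tall rectangle, the first joins the left side to the top side at $s_2$, and the second joins the top side at $s_1<s_2$ to the right side. This contradicts the Jordan curve theorem.

The integral of $W$ telescopes:
$$\int_0^SW=\int_S^{S+a}Y-\int_0^aY-bS=-bS+o(S).$$
Since $W$ has constant sign, we obtain
$$\lim_{S\to\infty}\frac1S\int_0^S|W(s)|\,ds=|b|.\tag{5}$$

*Step 3: where the strip is thin, the orbits are close.* The two top points over $s$ are $c(t)$ and $\gamma(t')$ for some $t,t'$, with $|t-s|\le B$ and $|c(t)-\gamma(t')|=|W(s)|$. We have $|t-t'|=|u(c(t))-u(\gamma(t'))|\le K|W(s)|$, and therefore
$$|c(t)-\gamma(t)|\le(1+K^2)|W(s)|.$$
The inverse of $\pi|_{\tilde{\mathcal A}}$ is uniformly continuous, and the maps $\phi^r$ with $|r|\le B$ are uniformly Lipschitz. So there is $\kappa>0$, independent of $z$ and $s$, such that
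$$|W(s)|<\kappa\quad\Longrightarrow\quad\Delta(s)\le\delta.\tag{6}$$

*Step 4: doubling.* Suppose $|b|<\kappa$, and let $n\geq0$ be the largest integer with $(2n+1)|b|<\kappa$. By (5), the function
$$s\mapsto\sum_{|k|\le n}|W(s+k\tau)|$$
has mean $(2n+1)|b|<\kappa$. So it is smaller than $\kappa$ at some $s$. By (6), the numbers $M_j=\max_{|k|\le j}\Delta(s+k\tau)$ are at most $\delta$ for $j\le n$. Lemma 2 gives $M_{j+1}\ge2M_j$ for $j<n$. Hence $\Delta(s)=M_0\le2^{-n}\delta$. By (4) and $(2n+3)|b|\ge\kappa$,
$$E(z)\le K\delta\,2^{-n}\le3K\delta\,2^{-\kappa/(2|b|)}.\qquad∎$$

**Proof of Theorem (ii).** Let the ray be spanned by $e=e_1\xi+e_2\eta$, with $|e|=1$. If $e_2=0$, then $E(\xi+v)=0$ for all small $v$ on the ray. So assume $e_2\neq0$.

The continued fraction convergents $p/q$ of $\omega$ satisfy $|p-q\omega|<1/q$, and the signs of $p-q\omega$ alternate. The height of the lattice vector $\operatorname{sign}(\xi_1)\,(q,p)$ is a fixed nonzero multiple of $p-q\omega$. Taking every other convergent, we obtain $z_n=a_n\xi+b_n\eta\in\mathbb Z^2$ with
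$$a_n\to\infty,\qquad |b_n|\le C_2/a_n,\qquad b_n/e_2>0,$$
where $C_2$ does not depend on the ray. Write $z_n=m_n(\xi+v_n)$, where
$$m_n=a_n-\frac{e_1}{e_2}b_n,\qquad v_n=\frac{b_n}{m_ne_2}\,e .$$
For large $n$ we have $1\le m_n\le2a_n$. So $v_n$ lies on the ray, $v_n\to0$, and
$$|v_n|\ge\frac{b_n^2}{2C_2|e_2|}.$$
Since $|e_2|$ is bounded independently of the ray, Proposition 3 gives, for large $n$,
$$E(\xi+v_n)=\frac{E(z_n)}{m_n}\le Ce^{-\lambda/|b_n|}\le C\exp\big(-\lambda'|v_n|^{-1/2}\big),$$
with $C$ and $\lambda'>0$ independent of the ray. ∎

## 4. The KAM case

**Proof of Theorem (i).** Since $\mathcal M$ has no closed orbit, every orbit of the linear flow $\theta+t\rho$ is dense. By Lemma 1, $\mathcal A=\mathcal M$ and $\pi\circ\Theta$ is injective. Hence $\pi\circ\Theta$ is a homeomorphism of $\mathbb T^2$, by invariance of domain. After precomposing $\Theta$ with an element of $GL_2(\mathbb Z)$, we may assume that a lift $\psi:\mathbb R^2\to\mathbb R^2$ of $\pi\circ\Theta$ satisfies $\psi(\theta+z)=\psi(\theta)+z$ for $z\in\mathbb Z^2$.

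*Step 1: $\psi$ makes $u$ linear.* The curves $\psi(\theta+t\rho)$ are calibrated geodesics with direction $\xi$, so $\rho$ is a positive multiple of $\xi$. The function $u\circ\psi-\ell$ is periodic, and it changes at the constant rate $1-\ell(\rho)$ along each line $\theta+t\rho$. This rate must be zero, so $\rho=\xi$. As these lines are dense in the torus,
$$u\circ\psi=\ell+\text{const}.\tag{7}$$

*Step 2: $\psi$ is a $C^1$ diffeomorphism.* The lift of $\Theta$ is $(\psi,X)$, where $X=D\psi\,\xi$; in particular $X$ is $C^1$. Suppose $D\psi(\theta)e=0$ with $e\ne0$. Then $w=DX(\theta)e\ne0$, because $\Theta$ is an immersion. Differentiating $F(\psi,X)=1$ shows that $w$ is tangent to the unit circle of $F$ at $X(\theta)$, so $\det(X(\theta),w)\ne0$.

Differentiating $\psi(\theta+t\xi)=\psi(\theta)+\int_0^tX(\theta+s\xi)\,ds$ in the direction $e$ gives $D\psi(\theta+t\xi)e=tw+o(t)$. Thus
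$$\det(\xi,e)\,\det D\psi(\theta+t\xi)=t\det(X(\theta),w)+o(t)$$
changes sign at $t=0$. This is impossible, since the Jacobian of a homeomorphism of the plane cannot take both signs.

*Step 3: comparison.* Put $G(\theta,w)=F(\psi(\theta),D\psi(\theta)w)$. By (3) and (7), $G(\theta,w)\ge\ell(w)$, with equality at $w=\xi$. So for every $\theta$, the function $\frac12G(\theta,\cdot)^2$ has value $\frac12$ and derivative $\ell$ at $\xi$. By Step 2 and compactness, its Hessian at $w\neq0$ lies between two fixed positive multiples of the identity. Taylor's formula gives $C\ge1$ such that, for all $\theta$ and $w$,
$$Q_-(w)\le\tfrac12G(\theta,w)^2\le Q_+(w),\qquad Q_\pm(w)=\tfrac12+\ell(w-\xi)+C^{\pm1}|w-\xi|^2 .$$

Let $h=z/T$ with $z\in\mathbb Z^2\setminus\{0\}$ and $T>0$. Parametrize a shortest closed geodesic of class $z$ on $[0,T]$ with constant speed $\sigma(h)$, and write its lift as $\psi(\theta(t))$. Then $\theta(T)-\theta(0)=z$, and Jensen's inequality gives
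$$\beta(h)=\frac1T\int_0^T\tfrac12G(\theta,\dot\theta)^2\,dt\ge\frac1T\int_0^TQ_-(\dot\theta)\,dt\ge Q_-(h).$$
The competing curve $\psi(th)$, $0\le t\le T$, shows that $\sigma(h)\le\max_\theta G(\theta,h)$, so $\beta(h)\le Q_+(h)$.

Such vectors $h$ are dense, so $Q_-\le\beta\le Q_+$ on $\mathbb R^2$. Since $\beta(\xi)=\frac12$ and $D\beta(\xi)=\ell$, this is (i). ∎

## 5. A by-product: Diophantine directions

This section is not needed for the theorem. It shows that for almost every slope, the restriction to sequences in (ii) can be dropped, with an exponent depending on the slope.

**Corollary 4.** *Suppose that $\mathcal M$ is uniformly hyperbolic, and that for some $c_0>0$ and $\nu\ge1$ we have $|q\omega-p|\ge c_0q^{-\nu}$ for all integers $p$ and $q\ge1$. Then there are $C,\lambda>0$ such that for all sufficiently small $v\neq0$*
$$\sigma(\xi+v)-\sigma(\xi)-D\sigma(\xi)[v]\le C\exp\big(-\lambda|v|^{-1/(1+\nu)}\big).$$

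*Proof.* Let $\varepsilon>0$ be small, and put $N=\lceil\varepsilon^{-\nu}/c_0\rceil$. Dirichlet's theorem gives coprime $P,Q$ with $1\le Q\le N$ and $|Q\omega-P|<1/N$. The hypothesis then forces $Q\ge1/\varepsilon$.

For $1\le q\le Q$, the number $q\omega$ is within $\varepsilon$ of $qP/Q$, and the latter runs through all multiples of $1/Q$ modulo $1$. So we can choose $p$ and $1\le q\le Q$ with $\varepsilon\le|q\omega-p|\le4\varepsilon$, and with $q\omega-p$ of either prescribed sign.

This gives lattice vectors $z=a\xi+b\eta$ with $b$ of either sign, $|b|$ comparable to $\varepsilon$, and $c_1\le a\le c_1^{-1}\varepsilon^{-\nu}$. Here and below the constants are positive and independent of $\varepsilon$. The convex function $y\mapsto E(\xi+y\eta)$ has its minimum at $0$ and equals $E(z)/a$ at $y=b/a$. Proposition 3 therefore gives
$$E(\xi+y\eta)\le C'e^{-\lambda'/\varepsilon}\qquad\text{for }|y|\le c_2\varepsilon^{1+\nu}.$$
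For small $v$, write $\xi+v=m(\xi+y\eta)$ with $0<m\le2$ and $|y|\le c_3|v|$. Now choose $\varepsilon$ so that $c_2\varepsilon^{1+\nu}=c_3|v|$. ∎
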